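\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbf{E}}}

\begin{document}

\title[Contractive divisors and Gaussian power series]{Contractive divisors in Bergman spaces, Gaussian power series and fractional permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the reproducing kernel of the Bergman space on the unit disc with weight $\prod_{j=1}^n|(z-a_j)/(1-\bar a_jz)|^{2s_j}$, for any number of points and all real exponents $s_j>-1$. Its coefficients are logarithmic derivatives of a single hypergeometric series, which converges for every configuration of the points. For $n=2$ this is Hansbo's formula. Whether that formula extends to more points was left open by Mi\~na-D\'iaz. We thus obtain in explicit form the contractive divisor of every finite zero set in $A^p$, $0<p<\infty$, and, in a limit, the kernel associated with a singular inner function with finitely many atoms. The results follow from an identity, valid for a much wider class of weights, which expresses a weighted Bergman kernel through the covariance of a Gaussian power series under a change of measure.
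\end{abstract}

\maketitle

\section{Introduction}

\subsection{Contractive divisors}
The factorisation theory of Bergman spaces was transformed by the discovery of Hedenmalm \cite{H91} and of Duren, Khavinson, Shapiro and Sundberg \cite{DKSS93,DKSS94} that zeros can be divided out without increasing the norm. Let $\sigma$ be the area measure on the unit disc $\D$ divided by $\pi$, and let $A^p$, $0<p<\infty$, be the space of analytic functions in $L^p(\sigma)$. Every zero set of $A^p$ has a \emph{contractive divisor}: a function $G$ of unit norm with exactly these zeros such that $\|g/G\|_p\le\|g\|_p$ for all $g\in A^p$ vanishing on the set. It plays the part of the Blaschke product in Hardy spaces. Unlike a Blaschke product, however, it is not the product of the divisors of its individual zeros, and it is hard to compute even when the zeros are few.

The computation reduces to that of a reproducing kernel. For distinct $a_1,\dots,a_n\in\D$ and real $s_1,\dots,s_n>-1$ put
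\begin{align}\label{weight}
\omega(z)=\prod_{j=1}^n|b_{a_j}(z)|^{2s_j},\qquad b_a(z)=\frac{z-a}{1-\bar az},
\end{align}
and let $K(z,w)$ be the reproducing kernel of the space of analytic functions in $L^2(\omega\,d\sigma)$. If the zero $a_j$ has multiplicity $k_j$ and $s_j=pk_j/2$, then \cite[Ch.~5, Theorem 4]{DS}
\begin{align}\label{divisor}
G(z)=K(0,0)^{-1/p}\,K(z,0)^{2/p}\prod_{j=1}^nb_{a_j}(z)^{k_j}.
\end{align}

When the $s_j$ are integers, $\omega$ is the squared modulus of an analytic function and $K$ is found by linear algebra. When $n=1$, a M\"obius transformation makes the weight radial. The first case in which neither device helps, that of two points with arbitrary exponents, was solved by Hansbo \cite{Hansbo}. He treated integer exponents by iteration and then interpolated by Carlson's theorem. His kernel is elementary apart from one constant, which is a ratio of hypergeometric series:
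\begin{align}\label{hansbo}
K(0,0)=1+\sum_{j=1}^2s_j(1-|a_j|^2)+|a_1-a_2|^2\,
\frac{\sum_{d\ge1}d\binom{s_1}{d}\binom{s_2}{d}\lambda^d}{\sum_{d\ge0}\binom{s_1}{d}\binom{s_2}{d}\lambda^d},
\end{align}
where $\lambda=1-|b_{a_1}(a_2)|^2$.

For $n\ge3$ the known formulas are structural. MacGregor and Stessin \cite{MS} wrote the kernel as a rational function with undetermined coefficients. Mi\~na-D\'iaz \cite{MD} made it explicit up to the derivatives $\partial_z^l\partial_{\bar w}^rK(0,0)$, $0\le l,r\le n-2$. These are to be found from linear systems whose entries are area integrals. Whether \eqref{hansbo} has a satisfactory generalisation to all these derivatives is left open in \cite[Section 1]{MD}.

In this paper we show that it does. The reason is probabilistic. The denominator in \eqref{hansbo} is, up to normalisation, a fractional moment of two values of the Gaussian power series
\begin{align}\label{gaf}
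\varphi(z)=\sum\nolimits_{k\ge0}c_kz^k,\qquad \E\varphi(z)\overline{\varphi(w)}=S(z,w):=\frac1{1-z\bar w},
\end{align}
where the $c_k$ are independent standard complex normals. We prove that the whole kernel is a ratio of such moments, for every $n$.

\subsection{Main results}
We write $[s]_d=s(s-1)\cdots(s-d+1)$, with $[s]_0=1$. An $n\times n$ matrix $N$ with non-negative integer entries is called \emph{balanced} if, for each $j$, its $j$-th row and $j$-th column have the same sum $d_j$. Put $|N|=\sum_jd_j$. The matrix
\begin{align*}
R_{jk}=\frac{\sqrt{(1-|a_j|^2)(1-|a_k|^2)}}{1-a_j\bar a_k},\qquad 1\le j,k\le n,
\end{align*}
is positive definite. Choose $t$ with $0<t<2/\|R\|$, where $\|\cdot\|$ is the operator norm. Since $R$ has trace $n$, the choice $t=2/n$ is allowed for all configurations of $n\ge2$ points. Set $A=tR-I$ and
\begin{align}\label{term}
T(N)=\prod_{j=1}^n[s_j]_{d_j}\prod_{j,k=1}^n\frac{A_{jk}^{N_{jk}}}{N_{jk}!}.
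\end{align}
Sums over $N$ always run over balanced matrices, and terms with the same $|N|$ are grouped together.

\begin{theorem}\label{thm:series}
Let $a_1,\dots,a_n\in\D$ be distinct and let $s_1,\dots,s_n>-1$. The series in
\begin{align}\label{nu}
\nu_{jk}=\frac{\sum_NN_{jk}\,T(N)}{\sum_NT(N)}\quad(j\ne k),\qquad \nu_{jj}=s_j-\sum_{k\ne j}\nu_{jk}
\end{align}
converge at a geometric rate, the denominator is positive, and the numbers $\nu_{jk}$ do not depend on $t$. The reproducing kernel for the weight \eqref{weight} is
\begin{align}\label{kernel}
K(z,w)=\frac1{(1-z\bar w)^2}+\frac1{1-z\bar w}\sum_{j,k=1}^n\frac{\nu_{jk}\,(1-a_j\bar a_k)}{(1-z\bar a_k)(1-a_j\bar w)}.
\end{align}
\end{theorem}

This settles the question raised in \cite{MD} and gives the divisors.

\begin{corollary}\label{cor}
\phantom{a}
\begin{itemize}
\item[(a)] For all integers $l\ge r\ge0$,
\begin{align*}
\frac{\partial_z^l\partial_{\bar w}^rK(0,0)}{l!\,r!}=(l+1)\delta_{lr}+\sum_{j,k=1}^n\nu_{jk}\,\bar a_k^{\,l-r}\big(1-(a_j\bar a_k)^{r+1}\big).
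\end{align*}
The derivatives with $l<r$ follow by complex conjugation. In particular,
\begin{align}\label{K00}
K(0,0)=1+\sum_{j=1}^ns_j(1-|a_j|^2)+\sum_{j\ne k}\nu_{jk}\,a_j(\bar a_j-\bar a_k).
\end{align}
\item[(b)] For $0<p<\infty$, the contractive divisor in $A^p$ with zeros $a_j$ of multiplicities $k_j$ is
\begin{align*}
G(z)=K(0,0)^{-1/p}\bigg(1+\sum_{j,k=1}^n\nu_{jk}\,\frac{1-a_j\bar a_k}{1-z\bar a_k}\bigg)^{2/p}\prod_{j=1}^nb_{a_j}(z)^{k_j},
\end{align*}
where $\nu_{jk}$ and $K(0,0)$ are given by \eqref{nu} and \eqref{K00} with $s_j=pk_j/2$.
\end{itemize}
\end{corollary}

Both proofs are given in Section \ref{sec:proofseries}.

\begin{remark}
If $\|R\|<2$ we may take $t=1$, and then only matrices $N$ with zero diagonal contribute. This is always so for $n=2$, where $N_{12}=N_{21}=d$ and $T(N)=\binom{s_1}d\binom{s_2}d\lambda^d$. Thus \eqref{K00} becomes \eqref{hansbo} term by term. For $n=3$ the series involves, besides the three numbers $|R_{jk}|^2$, the complex number $R_{12}R_{23}R_{31}$ and its conjugate.
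\end{remark}

Theorem \ref{thm:series} comes from an identity that holds for many more weights. Call a finite signed measure $\mu$ \emph{admissible} if it has compact support in $\D$ and $\mu(\{a\})>-1$ for every $a$. For analytic $g$ with $\log|g|\in L^1(|\mu|)$ define
\begin{align}\label{W}
W_\mu(g)=\exp\Big(2\int\log|g|\,d\mu\Big),\qquad\text{and put}\quad\omega_\mu(z)=W_\mu(b_z).
\end{align}
The weight $\omega_\mu$ is defined for almost every $z$. As $|b_z(a)|=|b_a(z)|$, it equals \eqref{weight} when $\mu=\sum_js_j\delta_{a_j}$. For an integer $m\ge1$ let
\begin{align*}
d\sigma_m(z)=m(1-|z|^2)^{m-1}d\sigma(z),\qquad f(z)=\det F(z),
\end{align*}
where $F$ is an $m\times m$ matrix whose entries are independent copies of $\varphi$. Thus $\sigma_1=\sigma$, and $f=\varphi$ when $m=1$.

\begin{theorem}\label{thm:gauss}
Let $m\ge1$ and let $\mu$ be admissible. Then $0<\E W_\mu(f)<\infty$, and the space of analytic functions in $L^2(\omega_\mu\,d\sigma_m)$ has the reproducing kernel
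\begin{align}\label{gauss}
K_{\mu,m}(z,w)=\frac1{m!\,(1-z\bar w)}\,\frac{\E\big[f(z)\overline{f(w)}\,W_\mu(f)\big]}{\E W_\mu(f)}.
\end{align}
\end{theorem}

Sections \ref{sec:det} and \ref{sec:repr} are devoted to its proof.

\begin{remark}
The condition on atoms is the natural one: the weight \eqref{weight} is not integrable if some $s_j\le-1$. There is no restriction on the total mass of either sign. For instance, every weight $e^u$ with real $u\in C^2_c(\D)$ is covered, with $d\mu=\frac14\Delta u\,d\sigma$. For the weight \eqref{weight}, formula \eqref{gauss} is a ratio of finite-dimensional Gaussian integrals for each $m$. We do not treat the measures $(1-|z|^2)^\alpha d\sigma$ with non-integer $\alpha$.
\end{remark}

Finally, let the zeros approach the unit circle $\mathbb T$ while their multiplicities grow. The weight becomes a power of the modulus of a singular inner function, and the series turns into the partition function of $n$ planar spins.

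\begin{theorem}\label{thm:atoms}
Let $\zeta_1,\dots,\zeta_n\in\mathbb T$ be distinct, let $\kappa_1,\dots,\kappa_n>0$, and put
\begin{align*}
\omega_\infty(z)=\exp\Big(-\sum_{j=1}^n\kappa_j\frac{1-|z|^2}{|z-\zeta_j|^2}\Big),\qquad
J_{jk}=\frac{\sqrt{\kappa_j\kappa_k}}{1-\zeta_j\bar\zeta_k}\quad(j\ne k).
\end{align*}
Let $\langle\cdot\rangle$ be the average over $x\in\mathbb T^n$ with density proportional to $\exp\sum_{j\ne k}J_{jk}x_j\bar x_k$. Then the closure of the polynomials in $L^2(\omega_\infty\,d\sigma)$ has the reproducing kernel
\begin{align}\label{Kinf}
K_\infty(z,w)=\frac1{(1-z\bar w)^2}+\frac1{1-z\bar w}\sum_{j,k=1}^n\frac{\sqrt{\kappa_j\kappa_k}\,\langle x_j\bar x_k\rangle}{(1-z\bar\zeta_k)(1-\zeta_j\bar w)}.
\end{align}
\end{theorem}

We derive this in Section \ref{sec:atoms}. For one atom it agrees with the extremal function found by Duren, Khavinson and Shapiro \cite{DKS96}.

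\subsection{Random zeros perspective}
Gaussian power series and Bergman kernels first met in the theorem of Peres and Vir\'ag \cite{PV} that the zeros of $\varphi$ form the determinantal process of $A^2$. Krishnapur \cite{Kr} extended it to the zeros of $f$ and the measure $\sigma_m$. The proof in \cite{PV} uses Borchardt's identity
\begin{align*}
\det[S(a_j,a_k)^2]=\det[S(a_j,a_k)]\,\operatorname{per}[S(a_j,a_k)]
\end{align*}
and the fact that this permanent equals $\E\prod_j|\varphi(a_j)|^2$. Together these give \eqref{gauss} for $m=1$ and integer $s_j$. Our theorem can thus be read as Borchardt's identity with fractional multiplicities.

A fractional power of $|\varphi|$ at one point has also appeared before. The Mellin transform in $|\varphi(0)|^2$ makes the correlations of the zeros determinantal, with the kernel of a radial weight $|z|^{2s}$; see \cite{Fy,FI} and \cite[Appendix A]{FKP}. Bufetov and Qiu \cite{BQ} showed that regularised products over the points of such processes change the underlying Bergman space. In finite dimension, kernels of planar orthogonal polynomials are averages of products of characteristic polynomials \cite{AV}.

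Our proof uses neither the determinantal structure nor a large matrix limit. We interpolate a polynomial at the zeros of $f$ and average Lagrange's formula, much as in the random quadrature of Ermakov and Zolotukhin \cite{EZ}. The main input, due to \cite{PV} for $m=1$, is that conditioning on a zero at $z$ multiplies $f$ by $b_z$. The functional $W_\mu$ is multiplicative whatever the exponents, so this produces exactly the weight $\omega_\mu(z)$.

\section{Determinants of Gaussian power series}\label{sec:det}

Write $F(z)=\sum_{k\ge0}X_kz^k$, where the matrices $X_k$ have independent standard complex normal entries. From $\|F(z)\|\le\sum_k\|X_k\|\,|z|^k$ we see that the maximum of $|f|$ over a compact subset of $\D$ has moments of all orders. Expanding the determinants gives
\begin{align}\label{cov}
\E f(z)\overline{f(w)}=m!\,S(z,w)^m.
\end{align}
Spaces of analytic functions carry the topology of locally uniform convergence.

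\subsection{Conditioning on a zero}
For $z\in\D$, the elementary identity
\begin{align*}
S(\zeta,\eta)=b_z(\zeta)\overline{b_z(\eta)}\,S(\zeta,\eta)+(1-|z|^2)\,S(\zeta,z)S(z,\eta)
\end{align*}
shows that
\begin{align}\label{split}
\varphi\overset{\mathrm d}{=}b_z\varphi+(1-|z|^2)\,S(\cdot,z)\,y,
\end{align}
where $y$ is an independent centred complex normal of variance $(1-|z|^2)^{-1}$. The value of the right-hand side at $z$ is $y$.

\begin{lemma}\label{lem:palm}
For every non-negative measurable function $\Theta(z,g)$ of a point and an analytic function,
\begin{align}\label{palm}
\E\sum_{z:\,f(z)=0}\Theta(z,f)=\frac1{m!}\int_\D\E\big[|f(z)|^2\,\Theta(z,b_zf)\big]\frac{d\sigma_m(z)}{1-|z|^2}.
\end{align}
Almost surely all zeros of $f$ are simple, and they avoid any given set of area zero.
\end{lemma}

\begin{proof}
We prove \eqref{palm} with the zeros counted without multiplicity. The last assertion then follows by taking for $\Theta(z,g)$ the indicator of $\{g'(z)=0\}$, or that of the given set.

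\emph{Step 1.} Almost surely, columns $2,\dots,m$ of $F(z)$ are linearly independent for all $z\in\D$. Indeed, suppose that at some $z$ column $i\ge2$ is a combination of the other $m-2$ of these columns. Then the $i$-th column of $X_0$ lies in the image of a holomorphic map $\D\times\C^{m-2}\to\C^m$ determined by the remaining Gaussian coefficients, and this image has measure zero. Consequently the zeros of $f$ correspond one-to-one to the solutions $(z,u)\in\D\times\C^{m-1}$ of
\begin{align*}
F(z)v=0,\qquad v=(1,u)^{\mathsf T}.
\end{align*}
(For $m=1$ the variable $u$ is absent.)

\emph{Step 2.} Let $c$ be the first column of $X_0$, with density $\gamma$, and write $F=H+c\,e_1^{\mathsf T}$, so that $H$ is independent of $c$. The equation above reads $\Xi(z,u)=c$, where $\Xi(z,u)=-H(z)v$. At a solution, the complex Jacobian of $\Xi$ is, up to sign,
\begin{align*}
\det\big[F'(z)v,\,F(z)e_2,\dots,F(z)e_m\big]=f'(z).
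\end{align*}
To see this equality, differentiate $f=\det[Fv,Fe_2,\dots,Fe_m]$ and use $F(z)v=0$. For fixed $H$ we apply the area formula to $\Xi$, and then we average over $H$. The left-hand side of \eqref{palm} becomes
\begin{align}\label{area}
\int_\D\int_{\C^{m-1}}\E\big[\Lambda_z(H+\Xi(z,u)e_1^{\mathsf T})\,\gamma(\Xi(z,u))\big]\,du\;\pi\,d\sigma(z),
\end{align}
where $du$ is Lebesgue measure and $\Lambda_z(M)=\Theta(z,\det M)\,|(\det M)'(z)|^2$ for an analytic matrix function $M$.

\emph{Step 3.} Fix $z$ and $v$, and put $\Pi=I+(b_z-1)vv^*/|v|^2$. The law of $F$ is invariant under right multiplication by unitary matrices. We may therefore apply \eqref{split} to the entries of $Fv/|v|$, which gives
\begin{align}\label{splitF}
F\overset{\mathrm d}{=}F\Pi+(1-|z|^2)\,S(\cdot,z)\,yv^*/|v|^2.
\end{align}
Here $y\in\C^m$ is independent of $F$ and has independent centred complex normal entries of variance $|v|^2/(1-|z|^2)$. The right-hand side, evaluated at $z$ and applied to $v$, equals $y$.

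Let $\Lambda$ be bounded and continuous. The measure $\E[\Lambda(F);\,F(z)v\in dy]$ has a density in $y$, which can be computed either by integrating over $c$ or from \eqref{splitF}. Both expressions are continuous in $y$, so they agree at $y=0$:
\begin{align}\label{twoways}
\E\big[\Lambda(H+\Xi(z,u)e_1^{\mathsf T})\,\gamma(\Xi(z,u))\big]=\frac{(1-|z|^2)^m}{\pi^m|v|^{2m}}\,\E\Lambda(F\Pi).
\end{align}
Both sides are integrals of $\Lambda$ against finite Borel measures, so \eqref{twoways} extends to all measurable $\Lambda\ge0$.

Now substitute \eqref{twoways} with $\Lambda=\Lambda_z$ into \eqref{area}. We have
\begin{align*}
\det(F\Pi)=b_zf,\qquad(b_zf)'(z)=\frac{f(z)}{1-|z|^2},\qquad\int_{\C^{m-1}}\frac{du}{(1+|u|^2)^m}=\frac{\pi^{m-1}}{(m-1)!},
\end{align*}
and \eqref{palm} follows.
\end{proof}

\subsection{Negative moments}
The next two lemmas allow $\mu$ to have a negative part, and will control the remainder in the interpolation formula.

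\begin{lemma}\label{lem:neg}
For distinct $z_1,\dots,z_L\in\D$ and $t_1,\dots,t_L\in[0,1)$,
\begin{align*}
\E\prod_{i=1}^L|f(z_i)|^{-2t_i}\le\prod_{i=1}^L\Gamma(1-t_i)^m\,V_i^{-mt_i},\qquad V_i=\frac{\prod_{l<i}|b_{z_l}(z_i)|^2}{1-|z_i|^2}.
\end{align*}
\end{lemma}

\begin{proof}
Iterating \eqref{split} shows that, given $F(z_1),\dots,F(z_{i-1})$, the entries of $F(z_i)$ are independent complex normals of variance $V_i$ with some means. The modulus of $\det F(z_i)$ is the product of the distances from each column to the span of the preceding ones. Condition on the preceding columns and project on a unit vector orthogonal to them. The distance is then at least $|x+\sqrt{V_i}\,\xi|$, where $x$ is fixed and $\xi$ is standard complex normal. Among discs of a given radius the centred one has the largest Gaussian measure, whence
\begin{align*}
\E|x+\sqrt{V_i}\,\xi|^{-2t_i}\le\E|\sqrt{V_i}\,\xi|^{-2t_i}=\Gamma(1-t_i)V_i^{-t_i}.
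\end{align*}
Apply this to the columns, and then to the points, in reverse order.
\end{proof}

The expectation $\E\big|\log|f(a)|\big|$ is bounded on compact sets, because $f(a)$ is distributed as $(1-|a|^2)^{-m/2}\det X_0$. Hence $W=W_\mu(f)$ is almost surely defined and positive.

\begin{lemma}\label{lem:W}
Let $\mu$ be admissible. There is $q>1$ such that $W$ and $Wf(w)$ belong to $L^q$ for every $w\in\D$. Moreover, for fixed $w$ and uniformly as $|z|\to1$,
\begin{align}\label{rem}
\E\Big|\frac{Wf(w)}{f(z)}\Big|=O\big((1-|z|)^{m/2}\big).
\end{align}
\end{lemma}

\begin{proof}
Let $\mu=\mu_+-\mu_-$ be the Jordan decomposition, and let $t_*=\max_a\mu_-(\{a\})$, so that $t_*<1$. Choose $1<q<q_0<2$ with $q_0t_*<1$, and define $Q$ by $1/q=1/q_0+3/Q$. Let $z_1,\dots,z_L$ be the atoms of $\mu_-$ whose masses $t_i$ are at least $1/(4Q)$, and let $\mu'$ be the rest of $\mu_-$. Then $W=W_1W_2W_3$, where
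\begin{align*}
W_1=\prod_{i=1}^L|f(z_i)|^{-2t_i},\qquad W_2=W_{-\mu'}(f),\qquad W_3=W_{\mu_+}(f).
\end{align*}
Both $W_3$ and $f(w)$ have moments of all orders. By Lemma \ref{lem:neg}, $W_1\in L^{q_0}$. The same lemma, with $z$ added as the last point, gives $\|W_1/f(z)\|_{q_0}=O((1-|z|)^{m/2})$. By H\"older's inequality it remains to show that $W_2\in L^Q$.

All atoms of $\mu'$ are smaller than $1/(4Q)$. By compactness there is $\delta>0$ such that every half-open square $U$ of a grid of mesh $\delta$ has $\mu'(U)<1/(4Q)$. Split the finitely many squares of positive mass into four classes, according to the parities of their two indices. This factors $W_2$ into four terms, and it suffices that each of them lies in $L^{4Q}$. For one class, Jensen's inequality bounds the $4Q$-th power of the term by
\begin{align*}
\prod_U\frac1{\mu'(U)}\int_U|f(z_U)|^{-8Q\mu'(U)}\,d\mu'(z_U).
\end{align*}
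Here $8Q\mu'(U)<2$, and the points $z_U$ are at mutual distances at least $\delta$. Lemma \ref{lem:neg} therefore bounds the expectation of the product of the integrands uniformly in these points.
\end{proof}

\section{Interpolation at the zeros: proof of Theorem \ref{thm:gauss}}\label{sec:repr}

Let $\mathcal H$ be the space of analytic functions in $L^2(\omega_\mu\,d\sigma_m)$. By Lemma \ref{lem:W} the right-hand side of \eqref{gauss} is well defined. Denote it by $k(z,w)$, and note that $k(w,z)=\overline{k(z,w)}$. We show that the polynomials are dense in $\mathcal H$, that $k(\cdot,w)\in\mathcal H$, and that $k$ reproduces polynomials. These three facts prove the theorem.

\subsection{The space}
The weight $\omega_\mu$ is locally integrable. Indeed, the factor coming from $\mu_+$ is at most $1$, and every point has a neighbourhood $U$ with $\mu_-(U)<1$. If $\mu_-(U)>0$, Jensen's inequality gives
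\begin{align*}
\exp\Big(-2\int_U\log|z-a|\,d\mu_-(a)\Big)\le\frac1{\mu_-(U)}\int_U|z-a|^{-2\mu_-(U)}d\mu_-(a),
\end{align*}
which is integrable in $z$. The remaining factors are bounded near the point.

Furthermore, $\omega_\mu$ is continuous and positive on some annulus $\rho\le|z|\le1$. The $L^2(\sigma_m)$-norm of an analytic function over this annulus controls its maximum on $|z|\le\rho$. Hence $\mathcal H$ coincides with the space of analytic functions in $L^2(\sigma_m)$, with an equivalent norm. In particular, point evaluations are bounded and the polynomials are dense.

\subsection{The kernel belongs to the space}
Write $f(z)=\sum_lf_lz^l$ and $Y=\overline{f(w)}\,W$, so that $Y\in L^q$. By \eqref{cov} the $f_l$ are orthogonal, with $\E|f_l|^2=m!\binom{l+m-1}{l}$. Their finite linear combinations are polynomials of degree $m$ in Gaussian variables, and on such polynomials all $L^r$-norms with $1\le r<\infty$ are equivalent \cite[Ch.~5]{Janson}. H\"older's inequality now gives, for every finite sequence $(x_l)$,
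\begin{align*}
\Big|\sum_lx_l\E[f_lY]\Big|\le\mathrm{const}\cdot\|Y\|_q\Big(\sum_l|x_l|^2\tbinom{l+m-1}{l}\Big)^{1/2}.
\end{align*}
By duality, $\sum_l|\E[f_lY]|^2\binom{l+m-1}{l}^{-1}<\infty$. Since
\begin{align*}
\int_\D|z|^{2l}d\sigma_m=\binom{l+m}{l}^{-1}\le\binom{l+m-1}{l}^{-1},
\end{align*}
the function $\E[f(z)Y]=\sum_l\E[f_lY]z^l$ lies in $\mathcal H$. The factor $(1-z\bar w)^{-1}$ is bounded, so $k(\cdot,w)\in\mathcal H$.

\subsection{The reproducing property}
Let $g$ be a polynomial and let $|w|<r<1$. By Lemma \ref{lem:palm}, almost surely the zeros of $f$ are simple and avoid both $w$ and the circle $|z|=r$. The residue theorem then gives Lagrange's formula with remainder,
\begin{align}\label{lagrange}
g(w)=\sum_{\substack{f(z)=0\\|z|<r}}\frac{g(z)f(w)}{f'(z)(w-z)}+\frac1{2\pi i}\oint_{|z|=r}\frac{g(z)f(w)}{f(z)(z-w)}\,dz.
\end{align}
Multiply by $W$ and take expectations. By \eqref{rem}, the contribution of the contour integral tends to zero as $r\to1$.

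To the sum we apply Lemma \ref{lem:palm} with
\begin{align*}
\Theta(z,h)=\mathbf 1_{\{|z|<r\}}\,\frac{g(z)\,h(w)}{h'(z)(w-z)}\,W_\mu(h),
\end{align*}
set equal to zero where it is undefined. For almost every $z$ we have, almost surely,
\begin{align*}
W_\mu(b_zf)=\omega_\mu(z)\,W,\qquad\frac{b_z(w)}{w-z}=\frac1{1-w\bar z},\qquad(b_zf)'(z)=\frac{f(z)}{1-|z|^2}.
\end{align*}
Therefore
\begin{align*}
\frac{|f(z)|^2\,\Theta(z,b_zf)}{1-|z|^2}=\mathbf 1_{\{|z|<r\}}\,g(z)\,\frac{f(w)\overline{f(z)}\,W}{1-w\bar z}\,\omega_\mu(z).
\end{align*}
This is absolutely integrable, because $\omega_\mu\in L^1(\sigma_m)$ and $\E|f(w)f(z)W|$ is bounded for $|z|\le r$. Hence \eqref{palm} applies to the complex-valued $\Theta$. After division by $\E W$ we obtain
\begin{align*}
g(w)=\int_{|z|<r}g(z)\,\overline{k(z,w)}\,\omega_\mu(z)\,d\sigma_m(z)+o(1),\qquad r\to1.
\end{align*}
As $k(\cdot,w)\in\mathcal H$, the integral tends to the inner product of $g$ and $k(\cdot,w)$ in $\mathcal H$. This proves Theorem \ref{thm:gauss}. \qed

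\section{Fractional permanents}

From now on $m=1$ and $\mu=\sum_js_j\delta_{a_j}$, so that $W=\prod_j|\varphi(a_j)|^{2s_j}$.

\subsection{Hypergeometric series}
Let $\mathcal P$ be the open set of complex $n\times n$ matrices $C$ for which $C+C^*$ is positive definite. For $C\in\mathcal P$ put
\begin{align}\label{Phi}
\Phi(C)=\int_{\C^n}\prod_{j=1}^n\frac{|\xi_j|^{2s_j}}{\Gamma(1+s_j)}\;\gamma_C(\xi)\,d\xi,\qquad\gamma_C(\xi)=\frac{e^{-\xi^*C^{-1}\xi}}{\pi^n\det C}.
\end{align}
The inverse of a matrix in $\mathcal P$ is again in $\mathcal P$. So the integral converges locally uniformly, $\Phi$ is holomorphic on $\mathcal P$, and we may differentiate under the integral sign.

If $C$ is positive definite, $\gamma_C$ is the density of a complex Gaussian vector with $\E\xi_j\bar\xi_k=C_{jk}$, and $\Phi(C)>0$. When all $s_j=1$, $\Phi(C)$ is the permanent of $C$, which explains the title of this section.

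We write $\partial_{jk}=\partial/\partial C_{jk}$. Direct differentiation gives the complex form of the heat equation for Gaussian densities,
\begin{align}\label{heat}
\partial_{jk}\gamma_C=\big(C^{-1}\xi\xi^*C^{-1}-C^{-1}\big)_{kj}\,\gamma_C=\frac{\partial^2\gamma_C}{\partial\xi_j\,\partial\bar\xi_k}.
\end{align}
It leads to an expansion of the type introduced for real Gaussian vectors by Kibble \cite{Kibble}.

\begin{proposition}\label{prop:series}
Let $A$ be any matrix with $\|A\|<1$, and define $T(N)$ by \eqref{term}. Then
\begin{align}\label{Phiseries}
\Phi(I+A)=\sum_NT(N),\qquad A_{jk}\,\partial_{jk}\Phi(I+A)=\sum_NN_{jk}\,T(N).
\end{align}
In each series the terms with $|N|=l$ add up to $O(\theta^l)$ for every $\theta>\|A\|$.
\end{proposition}

\begin{proof}
Both left-hand sides are holomorphic on the ball $\|A\|<1$. Restrict them to the complex line through $A$. Cauchy's estimates show that their expansions in homogeneous polynomials converge at the stated rate. It remains to identify the Taylor coefficients of $\Phi$ at $I$.

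Let $N$ have row sums $d_j$ and column sums $d_j'$. By \eqref{heat},
\begin{align*}
\Big(\prod_{j,k}\partial_{jk}^{N_{jk}}\Big)\Phi(I)=\prod_{j=1}^n\int_\C\frac{|\xi|^{2s_j}}{\Gamma(1+s_j)}\;\partial_\xi^{d_j}\partial_{\bar\xi}^{d'_j}\,\frac{e^{-|\xi|^2}}{\pi}\,d\xi.
\end{align*}
By rotation invariance, the $j$-th integral vanishes unless $d_j=d_j'$. If $d_j=d_j'$, use \eqref{heat} again, now for $n=1$, where $\Phi(c)=c^{s_j}$. It shows that the integral is the $d_j$-th derivative of $c^{s_j}$ at $c=1$, namely $[s_j]_{d_j}$. This gives the first series, and the second follows by termwise differentiation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:series} and Corollary \ref{cor}}\label{sec:proofseries}
The vector $\xi=(\varphi(a_j))_{j=1}^n$ has the positive definite covariance $C_{jk}=S(a_j,a_k)$. Fix $z$ and $w$, and put $u_k=S(z,a_k)$ and $v_j=S(a_j,w)$. Gaussian regression on $\xi$ gives
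\begin{align*}
\E\big[\varphi(z)\overline{\varphi(w)}\,\big|\,\xi\big]=S(z,w)+u^{\mathsf T}\big(C^{-1}\xi\xi^*C^{-1}-C^{-1}\big)v.
\end{align*}
Multiply by $W$, average, and use \eqref{heat}. Theorem \ref{thm:gauss} becomes
\begin{align*}
K(z,w)=S(z,w)^2+S(z,w)\sum_{j,k}S(z,a_k)\,S(a_j,w)\,\frac{\partial_{jk}\Phi(C)}{\Phi(C)}.
\end{align*}
This is \eqref{kernel} with
\begin{align}\label{nu2}
\nu_{jk}=C_{jk}\,\frac{\partial_{jk}\Phi(C)}{\Phi(C)}.
\end{align}
These numbers do not involve $t$, and we must show that they agree with \eqref{nu}.

For an invertible diagonal matrix $D$, the substitution $\xi\mapsto D\xi$ in \eqref{Phi} shows that
\begin{align}\label{homog}
\Phi(DCD^*)=\Phi(C)\prod_{j=1}^n|D_{jj}|^{2s_j},\qquad C\in\mathcal P.
\end{align}
Applying the holomorphic derivative $\partial/\partial D_{jj}$ at $D=I$ gives $\sum_k\nu_{jk}=s_j$, which is the second relation in \eqref{nu}.

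Equation \eqref{homog} also shows that \eqref{nu2} is unchanged when $C$ is replaced by $DCD^*$. Take $D_{jj}=\sqrt{t(1-|a_j|^2)}$, so that $DCD^*=tR=I+A$. The eigenvalues of $tR$ lie in $(0,2)$, hence $\|A\|<1$ and $\Phi(I+A)>0$. For $j\ne k$ we get
\begin{align*}
\nu_{jk}=\frac{A_{jk}\,\partial_{jk}\Phi(I+A)}{\Phi(I+A)},
\end{align*}
and Proposition \ref{prop:series} completes the proof of Theorem \ref{thm:series}.

For $l\ge r$, the coefficient of $z^l\bar w^r$ in $S(z,w)S(z,a_k)S(a_j,w)$ is $\bar a_k^{\,l-r}\sum_{i=0}^r(a_j\bar a_k)^i$. Inserting this in \eqref{kernel} gives the first formula of Corollary \ref{cor}(a). Setting $l=r=0$ and eliminating $\nu_{jj}$ by \eqref{nu} gives \eqref{K00}. Part (b) is \eqref{divisor} combined with \eqref{kernel} at $w=0$. \qed

\subsection{Zeros tending to the boundary: proof of Theorem \ref{thm:atoms}}\label{sec:atoms}
For a large integer $l$ take $s_j=l$ and $a_j=\zeta_j\sqrt{1-\kappa_j/l}$. Denote the weight \eqref{weight} by $\omega_l$ and its kernel by $K_l$. Then
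\begin{align*}
\omega_l(z)=\prod_{j=1}^n\Big(1-\frac{\kappa_j}{l}\,\frac{1-|z|^2}{|1-\bar a_jz|^2}\Big)^l,
\end{align*}
so $0\le\omega_l\le1$ and $\omega_l\to\omega_\infty$ pointwise.

Since $R\to I$, we may take $t=1$. Only matrices $N$ with zero diagonal contribute, and for them
\begin{align*}
T(N)=\prod_{j=1}^n\frac{[l]_{d_j}}{l^{d_j}}\;\prod_{j\ne k}\frac1{N_{jk}!}\Big(\frac{\sqrt{\kappa_j\kappa_k}}{1-a_j\bar a_k}\Big)^{N_{jk}}.
\end{align*}
The first product lies in $[0,1]$ and tends to $1$, and the fractions in the second tend to $J_{jk}$. By dominated convergence,
\begin{align*}
\sum_NT(N)\longrightarrow\sum_N\prod_{j\ne k}\frac{J_{jk}^{N_{jk}}}{N_{jk}!}=\int_{\mathbb T^n}\exp\Big(\sum_{j\ne k}J_{jk}x_j\bar x_k\Big)dx,
\end{align*}
where $dx$ is the uniform probability measure. The equality holds because $\prod(x_j\bar x_k)^{N_{jk}}$ has mean $1$ if $N$ is balanced and mean $0$ otherwise. The limit is positive, as $J_{kj}=\overline{J_{jk}}$.

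The same argument applied to the numerator in \eqref{nu} gives $\nu_{jk}\to J_{jk}\langle x_j\bar x_k\rangle$ for $j\ne k$. It follows that $\nu_{jj}(1-|a_j|^2)\to\kappa_j$. Thus $K_l(z,w)$ converges pointwise to the function $K_\infty(z,w)$ in \eqref{Kinf}.

For $0\le\rho\le1$ and $z\in\D$ we have
\begin{align}\label{dom}
|1-z\bar\zeta_j|\le|1-\rho z\bar\zeta_j|+1-\rho\le2\,|1-\rho z\bar\zeta_j|.
\end{align}
So for fixed $w$ the functions $|K_l(\cdot,w)|$ are bounded by one multiple of $\sum_j|z-\zeta_j|^{-1}$, which is integrable. We can therefore pass to the limit in the reproducing identity for $K_l$. For every polynomial $g$ this gives
\begin{align*}
g(w)=\int_\D g(z)\,\overline{K_\infty(z,w)}\,\omega_\infty(z)\,d\sigma(z).
\end{align*}

It remains to check that $K_\infty(\cdot,w)$ lies in the closure of the polynomials. The substitution $x+iy=(\zeta_j+z)/(\zeta_j-z)$ shows that
\begin{align*}
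\int_\D\frac{\omega_\infty\,d\sigma}{|1-z\bar\zeta_j|^2}\le\frac1\pi\int_0^\infty\!\!\int_{-\infty}^\infty\frac{e^{-\kappa_jx}\,dy\,dx}{(1+x)^2+y^2}<\infty.
\end{align*}
By \eqref{dom} and dominated convergence, $K_\infty(\rho z,w)\to K_\infty(z,w)$ in $L^2(\omega_\infty\,d\sigma)$ as $\rho\to1^-$. Each of these dilates is a uniform limit of polynomials, and the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{H91} H.~Hedenmalm, ``A factorization theorem for square area-integrable analytic functions,'' \emph{J. Reine Angew. Math.}, vol.~422, pp.~45--68, 1991.

\bibitem{DKSS93} P.~Duren, D.~Khavinson, H.~S.~Shapiro, and C.~Sundberg, ``Contractive zero-divisors in Bergman spaces,'' \emph{Pacific J. Math.}, vol.~157, pp.~37--56, 1993.

\bibitem{DKSS94} P.~Duren, D.~Khavinson, H.~S.~Shapiro, and C.~Sundberg, ``Invariant subspaces in Bergman spaces and the biharmonic equation,'' \emph{Michigan Math. J.}, vol.~41, pp.~247--259, 1994.

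\bibitem{DS} P.~Duren and A.~Schuster, \emph{Bergman Spaces}. Providence, RI: American Mathematical Society, 2004.

\bibitem{Hansbo} J.~Hansbo, ``Reproducing kernels and contractive divisors in Bergman spaces,'' \emph{Zap. Nauchn. Sem. POMI}, vol.~232, pp.~174--198, 1996.

\bibitem{MS} T.~H.~MacGregor and M.~I.~Stessin, ``Weighted reproducing kernels in Bergman spaces,'' \emph{Michigan Math. J.}, vol.~41, pp.~523--533, 1994.

\bibitem{MD} E.~Mi\~na-D\'iaz, ``A representation for the reproducing kernel of a weighted Bergman space,'' \emph{Anal. Math. Phys.}, vol.~13, article 58, 2023. arXiv:2212.08118.

\bibitem{DKS96} P.~Duren, D.~Khavinson, and H.~S.~Shapiro, ``Extremal functions in invariant subspaces of Bergman spaces,'' \emph{Illinois J. Math.}, vol.~40, pp.~202--210, 1996.

\bibitem{PV} Y.~Peres and B.~Vir\'ag, ``Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process,'' \emph{Acta Math.}, vol.~194, pp.~1--35, 2005.

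\bibitem{Kr} M.~Krishnapur, ``From random matrices to random analytic functions,'' \emph{Ann. Probab.}, vol.~37, pp.~314--346, 2009.

\bibitem{Fy} Y.~V.~Fyodorov, ``Spectra of random matrices close to unitary and scattering theory for discrete-time systems,'' \emph{AIP Conf. Proc.}, vol.~553, pp.~191--196, 2001.

\bibitem{FI} P.~J.~Forrester and J.~R.~Ipsen, ``A generalisation of the relation between zeros of the complex Kac polynomial and eigenvalues of truncated unitary matrices,'' \emph{Probab. Theory Related Fields}, vol.~175, pp.~833--847, 2019.

\bibitem{FKP} Y.~V.~Fyodorov, B.~A.~Khoruzhenko, and T.~Prellberg, ``Zeros of conditional Gaussian analytic functions, random sub-unitary matrices and $q$-series,'' arXiv:2412.06086, 2024.

\bibitem{BQ} A.~I.~Bufetov and Y.~Qiu, ``Determinantal point processes associated with Hilbert spaces of holomorphic functions,'' \emph{Comm. Math. Phys.}, vol.~351, pp.~1--44, 2017.

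\bibitem{AV} G.~Akemann and G.~Vernizzi, ``Characteristic polynomials of complex random matrix models,'' \emph{Nuclear Phys. B}, vol.~660, pp.~532--556, 2003.

\bibitem{EZ} S.~M.~Ermakov and V.~G.~Zolotukhin, ``Polynomial approximations and the Monte-Carlo method,'' \emph{Theory Probab. Appl.}, vol.~5, pp.~428--431, 1960.

\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}. Cambridge: Cambridge University Press, 1997.

\bibitem{Kibble} W.~F.~Kibble, ``An extension of a theorem of Mehler's on Hermite polynomials,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~41, pp.~12--15, 1945.

\end{thebibliography}

\end{document}
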